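\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}{Question}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\newtheorem{ex}{\bf Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Radially symmetric nonconvex Hamiltonians]
{Large time behavior and effective Hamiltonians for radially symmetric nonconvex Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
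We study Hamiltonians $\varphi(|p|)-V(x)$ in dimensions $n\geq 2$ and disprove two conjectures of Qian, Tran and Yu.
Stochastic homogenization can fail for such Hamiltonians, although they have no saddle points.
In the periodic setting, a large oscillation of $V$ need not make the effective Hamiltonian quasiconvex.
We find the sharp condition on $\varphi$ for each property, in the first case among generic piecewise monotone profiles.
We also show that a single hump in $\varphi$ can produce arbitrarily many humps in the effective Hamiltonian.
\end{abstract}

\maketitle

\section{Introduction}

We consider the viscosity solution of
\begin{equation}\label{eq:HJ}
\begin{cases}
u_t+\varphi(|Du|)-V(x)=0 \qquad &\text{ in } \R^n\times(0,\infty),\\
u(x,0)=P\cdot x &\text{ on } \R^n.
\end{cases}
\end{equation}
Here $P\in\R^n$, the profile $\varphi$ is coercive but need not be monotone, and the potential $V$ is either periodic or stationary ergodic.
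If $V\in C(\T^n)$, then by \cite{LPV} there is exactly one constant $\ol H(P)$ for which the cell problem
\[
\varphi(|P+Dv|)-V(x)=\ol H(P)\qquad\text{ in }\T^n=\R^n/\Z^n
\]
has a viscosity solution, and
\begin{equation}\label{eq:speed}
\lim_{t\to\infty}\frac{u(x,t)}{t}=-\ol H(P).
\end{equation}

Understanding $\ol H$ without convexity is a basic open problem of weak KAM theory; see \cite[Section 5]{Evans} and \cite{CGT}.
Tran \cite{Tran} develops representation formulas and large time behavior in the nonconvex setting, and singles out the properties of $\ol H$ as a central remaining question.
The main explicit information comes from the decomposition formulas of Qian, Tran and Yu \cite{QTY}, which cover radial profiles whose extreme values are suitably ordered.
For general radial profiles, two conjectures were made in \cite{QTY}.
The first says that $\ol H$ is quasiconvex once $\osc V=\max V-\min V$ is large.
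The second says that homogenization, and in particular \eqref{eq:speed}, holds in every stationary ergodic medium.
Both are true for $n=1$ by \cite{ATY2}.

We show that both are false for every $n\geq2$, and we identify the profiles for which their conclusions hold.

\subsection{Assumptions}
The first condition below is assumed throughout.
\begin{itemize}
\item[(A1)] $\varphi:[0,\infty)\to\R$ is locally Lipschitz, and $\varphi(r)\to+\infty$ as $r\to\infty$.
\item[(A2)] There are $0\leq a<b$ such that $\varphi$ is not monotone on $[a,b]$, and $\varphi(r)$ lies strictly between $\varphi(a)$ and $\varphi(b)$ for every $r\in(a,b)$.
\item[(A3)] There are $0=r_0<r_1<\dots<r_m<r_{m+1}=\infty$ such that $\varphi$ is strictly monotone between consecutive $r_i$ and changes direction at $r_1,\dots,r_m$.
The amplitudes
\[
d_i=|\varphi(r_{i+1})-\varphi(r_i)| \quad (0\leq i<m),\qquad d_m=\infty,
\]
satisfy $d_i\neq d_{i+1}$ for $0\leq i<m$.
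\end{itemize}
Condition (A2) is local. It holds if the graph of $\varphi$ has a small wiggle inside a longer rise or fall.

Random potentials are always bounded and uniformly continuous, uniformly in the realization.
We say that $\varphi$ \emph{homogenizes in $\R^n$} if, for every stationary ergodic $V$ on $\R^n$, there is $\ol H\in C(\R^n)$ with the following property.
Almost surely, for every bounded uniformly continuous initial datum, the solutions of
\[
u^\ep_t+\varphi(|Du^\ep|)-V(x/\ep)=0
\]
converge locally uniformly, as $\ep\to0$, to the solution of $\bar u_t+\ol H(D\bar u)=0$.
By scaling and finite speed of propagation, this forces $u(0,t)/t$ to converge almost surely for the solution of \eqref{eq:HJ}.

\subsection{Main results}
We begin with the large time behavior in random media.

\begin{thm}\label{thm:random}
Let $n\geq2$ and assume {\rm (A1)--(A2)}.
There exist $P\in\R^n$ and a smooth stationary ergodic potential $V$, with deterministic bounds on $V$ and on each of its derivatives, such that the solution of \eqref{eq:HJ} satisfies
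\[
\liminf_{t\to\infty}\frac{u(0,t)}{t}<\limsup_{t\to\infty}\frac{u(0,t)}{t}\qquad\text{almost surely.}
\]
\end{thm}

\begin{thm}\label{thm:class}
Let $n\geq2$ and assume {\rm (A1)} and {\rm (A3)}.
Then $\varphi$ homogenizes in $\R^n$ if and only if
\begin{equation}\label{eq:order}
d_0<d_1<\dots<d_m.
\end{equation}
\end{thm}

\begin{rem}
Stochastic homogenization was proved for convex Hamiltonians in \cite{Sou,RT}, for quasiconvex ones in \cite{AS}, and for $(|p|^2-1)^2-V$ in \cite{ATY1}.
The sufficiency of \eqref{eq:order} is due to \cite{QTY}; see \cite{Gao} for extensions.
The new part of Theorem \ref{thm:class} is the necessity. It shows that the ordering required by the decomposition method is the true boundary of homogenization.

Ziliotto \cite{Z} found the first counterexample to stochastic homogenization.
Feldman and Souganidis \cite{FS} extended it to all Hamiltonians with a strict saddle point.
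To our knowledge, all previous first-order counterexamples rest on a saddle structure of this kind, which radial Hamiltonians do not have.
For counterexamples with viscosity, see \cite{FFZ,Jin}.
\end{rem}

We turn to periodic potentials. Let $r_*$ be the largest point at which $\varphi$ attains its minimum.

\begin{thm}\label{thm:qc}
Let $n\geq 2$ and assume {\rm (A1)}.
\begin{itemize}
\item[(i)] If $\varphi$ is nondecreasing on $[r_*,\infty)$, then $\ol H$ is quasiconvex for every $V\in C(\T^n)$ with $\osc V\geq\max_{[0,r_*]}\varphi-\min\varphi$.
\item[(ii)] Otherwise, for every $L>0$ there is $V\in C^\infty(\T^n)$ with $\osc V\geq L$ for which $\ol H$ is not quasiconvex.
\end{itemize}
\end{thm}

\begin{rem}
The quasi-convexification conjecture of \cite{QTY} concerns piecewise monotone profiles with $\varphi(0)=\min\varphi$.
By (ii), it fails for every such profile that is not monotone and has its only global minimum at $0$.
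Part (i) is elementary, and for ordered profiles it follows from the formulas of \cite{QTY}.
In the viscous case, homogenization can even destroy quasiconvexity \cite{KY}.
\end{rem}

The failure is severe already for a single hump.

\begin{thm}\label{thm:pattern}
Let $n\geq2$. Assume {\rm (A1)} and {\rm (A3)} with $m=2$ and $\varphi(0)<\varphi(r_2)$.
Define $s>r_2$ by $\varphi(s)=\varphi(r_1)$.
For any disjoint nonempty compact sets $E,F\subset(r_1,s)$ and any $L>0$, there is $V\in C^\infty(\T^n)$ with $\osc V\geq L$ such that
\[
\ol H(re_1)\leq0\quad\text{for } r\in E,\qquad \ol H(re_1)>0\quad\text{for } r\in F.
\]
\end{thm}

\begin{rem}
Suppose a function is built by maxima and minima from $k$ quasiconvex or quasiconcave functions.
Then the restriction of any of its sublevel sets to a line has at most $2k$ boundary points.
Taking $E$ and $F$ to be interlacing finite sets, we see that for these profiles $\ol H$ has no decomposition formula in which the number of terms depends only on $\varphi$.
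\end{rem}

The counterexamples come from one mechanism.
Suppose $\varphi$ has a low well at small slopes, then a hump, then a higher well at large slopes.
A thin wall on which $V$ is low admits only the small slopes.
Two such walls isolate a channel from the rest of the medium, and subsolutions cannot have an average slope on the hump along this channel.
Straight walls would exclude the large slopes as well.
We therefore corrugate the walls at many scales, following the idea of Nash and Kuiper \cite{Nash,Kuiper}.
The walls become so long that a steep subsolution rises slowly along them, while its gradient elsewhere stays in the narrow shell allowed by the second well.
The result is a channel that allows small and large slopes and forbids intermediate ones.
A transversal curtain of high potential lifts this restriction.
Channels and curtains then play the roles of the two families of segments in \cite{Z}.

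\subsection*{Organization of the paper}
Walls, channels and curtains are constructed in Section \ref{sec:walls}.
Section \ref{sec:random} contains the proofs of Theorems \ref{thm:random}--\ref{thm:class}.
Section \ref{sec:periodic} contains those of Theorems \ref{thm:qc}--\ref{thm:pattern}, followed by examples.
Some questions are collected in Section \ref{sec:open}.

\section{Walls, channels and curtains}\label{sec:walls}

All our counterexamples depend only on $(x_1,x_2)$, and $P$ is a multiple of $e_1$.
By uniqueness, $u$ then depends only on $(x_1,x_2,t)$.
It is thus enough to construct them for $n=2$.

\subsection{Preliminaries}
We write $D^+$ and $D^-$ for the super- and subdifferential, and refer to \cite{Tranbook} for the basic theory.
By (A1), the solution of \eqref{eq:HJ} is Lipschitz, with a constant depending only on $\varphi$, $P$ and $\|V\|_{L^\infty}$.

We use the following local comparison principle \cite{CL}, which does not require coercivity.
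Let $v_1,v_2$ be Lipschitz with $|Dv_1|,|Dv_2|\leq\Lambda$, and let $K$ be a Lipschitz constant of $\varphi$ on $[0,\Lambda]$.
Suppose that $v_1$ is a subsolution and $v_2$ is a supersolution of the equation in \eqref{eq:HJ} in $B(0,KT+1)\times(0,\infty)$. Then
\begin{equation}\label{eq:cone}
v_1(\cdot,0)\leq v_2(\cdot,0)\ \text{ in } B(0,KT+1)\quad\Longrightarrow\quad v_1(0,T)\leq v_2(0,T).
\end{equation}
For periodic $V$, \eqref{eq:cone} and \eqref{eq:speed} give two tests for a Lipschitz function $v$ on $\R^n$, where the differential inequalities are in the viscosity sense:
\begin{align}
\varphi(|Dv|)-V\leq\mu,\quad \sup (v-P\cdot x)<\infty\quad&\Longrightarrow\quad\ol H(P)\leq\mu,\label{eq:sub}\\
\varphi(|Dv|)-V\geq\mu,\quad \inf (v-P\cdot x)>-\infty\quad&\Longrightarrow\quad\ol H(P)\geq\mu.\label{eq:super}
\end{align}

Let $R\in C(\R^n)$ be bounded above and below by positive constants.
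Let $d_R(y,x)$ be the infimum of $\int R(\gamma)|\dot\gamma|\,dt$ over Lipschitz curves $\gamma$ joining $y$ to $x$.

\begin{lem}\label{lem:dist}
\begin{itemize}
\item[(i)] If $p\in D^-d_R(y,\cdot)(x)$, then $|p|\leq R(x)$, with equality if $x\neq y$.
\item[(ii)] Let $\psi\in C^1(\R^n)$ satisfy $|D\psi|\leq R$.
Let $\Gamma:\R\to\R^n$ be a $C^1$ curve of unit speed with $|\Gamma(t)|\to\infty$ as $t\to-\infty$ and $(\psi\circ\Gamma)'=R\circ\Gamma$.
Then there is a function $\Psi$, Lipschitz with constant $\sup R$, such that $\Psi\geq\psi$, $\Psi=\psi$ on $\Gamma$, and
\[
|p|=R(x)\qquad\text{ for all } x\in\R^n,\ p\in D^-\Psi(x).
\]
\end{itemize}
\end{lem}

\begin{proof}
Write $d=d_R(y,\cdot)$.
The bound $d(x')-d(x)\leq(R(x)+o(1))|x'-x|$ gives $|p|\leq R(x)$.
If $x\neq y$ and $r$ is small, every curve from $y$ to $x$ crosses $\partial B(x,r)$.
Hence some $x'\in\partial B(x,r)$ satisfies $d(x')\leq d(x)-(R(x)-o(1))r$, which gives $|p|\geq R(x)$.

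For (ii), put $\Psi_k=\psi(\Gamma(-k))+d_R(\Gamma(-k),\cdot)$.
These functions are equi-Lipschitz, and $\Psi_k\geq\psi$ with equality on $\Gamma([-k,\infty))$.
A subsequence therefore converges locally uniformly to some $\Psi$.
By (i), $\Psi_k$ is a supersolution of $-\big||D\Psi_k|-R\big|=0$ away from $\Gamma(-k)$.
By stability, $\Psi$ is a supersolution of this equation in $\R^n$.
\end{proof}

\subsection{The corrugated wall}
The next lemma is the key construction. The wall is the set $\{|Y|<3\rho\}$.

\begin{lem}\label{lem:wall}
Let $0<\sig<s$ and $\eta>0$.
There exist $\rho\in(0,\eta/4)$, $Y\in C^\infty(\R^2)$ and a Lipschitz function $W$ on $\R^2$ with the following properties.
\begin{itemize}
\item[(a)] $Y$ and $W-sx_1$ are $1$-periodic in $x_1$, and $\|W-sx_1\|_{L^\infty}<\eta$.
For $|x_2|\geq\eta$, we have $Y=x_2$ and $W=sx_1$.
\item[(b)] $W$ is smooth outside $\{|Y|=3\rho\}$, and $D^+W=\emptyset$ on this set.
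\item[(c)] $\big||DW|-\sig\big|<\eta$ in $\{|Y|<3\rho\}$, and $\big||DW|-s\big|<\eta$ in $\{|Y|>3\rho\}$.
\end{itemize}
\end{lem}

\begin{proof}
Fix an even cutoff $\chi\in C_c^\infty((-1,1))$ with $\chi=1$ near $0$.
Constants in $O(\cdot)$ depend only on $\chi$, and matrices carry the operator norm.

\medskip
\noindent{\bf Step 1. One corrugation.}
For small $\theta>0$, let $c$ be the arclength parametrization of the graph of $\theta\sin x_1$, oriented to the right, with $c(0)=0$.
Let $c'^\perp$ be the rotation of $c'$ by $\pi/2$.
One period of the graph has length $2\pi\kappa$, where $1<\kappa\leq1+\theta^2$.
Since $\kappa$ is continuous in $\theta$, there are arbitrarily small $\theta$ for which
\[
\kappa^{J}=s/\sig\qquad\text{ for some integer } J\geq 1.
\]
We fix such a $\theta$, small in terms of $s$ and $\eta$.

The functions $c(t)-(t/\kappa,0)$ and $c'(t)^\perp-e_2$ are $2\pi\kappa$-periodic, and their $C^1$ norms are $O(\theta)$.
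Define
\[
G(t,y)=(t/\kappa,y)+\chi(y)\left[c(t)+y\,c'(t)^\perp-(t/\kappa,y)\right].
\]
Then $DG=I+O(\theta)$, so $G$ is a diffeomorphism of $\R^2$. Moreover,
\begin{equation}\label{eq:G}
G(t+2\pi\kappa,y)=G(t,y)+2\pi e_1,\qquad DG(t,0)\in SO(2),
\end{equation}
and $G(t,y)=(t/\kappa,y)$ for $|y|\geq1$.
In particular, $G$ maps the strip $\{|y|<1\}$ onto itself.

\medskip
\noindent{\bf Step 2. Iteration.}
For $0\leq k\leq J$, set
\[
\sig_k=s\kappa^{-k},\qquad \nu_k=(s^2-\sig_k^2)^{1/2}.
\]
Then $\sig_k-\sig_{k+1}=O(s\theta^2)$, and $0\leq\nu_{k+1}-\nu_k\leq(\sig_k^2-\sig_{k+1}^2)^{1/2}=O(s\theta)$.
We construct smooth diffeomorphisms $\Phi_k$ of $\R^2$ and even Lipschitz functions $q_k$, smooth outside $0$, such that:
\begin{itemize}
\item[(1)] $\Phi_k(t+\kappa^k,y)=\Phi_k(t,y)+e_1$. For $|y|\geq1$, $\Phi_k(t,y)=(\kappa^{-k}t,y)$ and $q_k(y)=0$.
\item[(2)] For all sufficiently small $|y|$ and all $t$,
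\[
q_k(y)=\nu_k|y|,\qquad \dist(D\Phi_k(t,y),SO(2))<\theta.
\]
\item[(3)] The function $W_k$ defined by $W_k(\Phi_k(t,y))=\sig_kt+q_k(y)$ satisfies $\big||DW_k|-s\big|<\eta$ outside $\Phi_k(\{y=0\})$.
\end{itemize}
Start with $\Phi_0=\mathrm{id}$ and $q_0=0$.
Given $\Phi_k$ and $q_k$, take $h=\kappa^k/(2\pi N)<1$, with the integer $N$ so large that (2) holds for $|y|\leq h$.
Put
\begin{align*}
\Phi_{k+1}(t,y)&=\Phi_k\big(h\,G(t/h,y/h)\big),\\
q_{k+1}(y)&=q_k(y)+(\nu_{k+1}-\nu_k)\,|y|\,\chi(y/h).
\end{align*}
Property (1) follows from \eqref{eq:G} and the choice of $h$.

At $y=0$, the matrix $D\Phi_{k+1}$ is a value of $D\Phi_k$ in $\{|y|<h\}$ multiplied by a rotation.
Its distance to $SO(2)$ is therefore less than $\theta$.
By continuity and periodicity, this remains true for small $|y|$. This proves (2).

For $|y|\geq h$, we have $\Phi_{k+1}(t,y)=\Phi_k(t/\kappa,y)$ and $\sig_{k+1}t=\sig_k\,t/\kappa$.
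Hence $W_{k+1}=W_k$ on the image of this region.
For $0<|y|<h$,
\[
D(W_{k+1}\circ\Phi_{k+1})=(\sig_k,\pm\nu_k)+O(s\theta),\qquad \dist(D\Phi_{k+1},SO(2))=O(\theta).
\]
Since $\sig_k^2+\nu_k^2=s^2$, we get $|DW_{k+1}|=s+O(s\theta)$ there.
The constant does not depend on $k$, so (3) holds by the choice of $\theta$.

\medskip
\noindent{\bf Step 3. Flattening the valley.}
We have $\sig_J=\sig$ and $\nu_J>0$.
Choose $\rho\in(0,1/4)$ such that (2) holds for $k=J$ and $|y|\leq4\rho$.
Let $q(y)=3\rho\nu_J$ for $|y|\leq3\rho$, and $q(y)=q_J(y)$ otherwise.
Define
\[
Y(\Phi_J(t,y))=y,\qquad W(\Phi_J(t,y))=\sig t+q(y).
\]
The function $q$ has strictly convex corners at $\pm3\rho$ and is smooth elsewhere, which gives (b).
In $\{|Y|<3\rho\}$, property (2) gives $|DW|=\sig(1+O(\theta))$.
In $\{|Y|>3\rho\}$, we have $W=W_J$. This gives (c).

By (1), $Y$ and $W-sx_1$ are $1$-periodic in $x_1$, and for $|x_2|\geq1$ they equal $x_2$ and $0$, respectively.
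Finally, replace $Y(x)$, $W(x)$, $\rho$ by $Y(Nx)/N$, $W(Nx)/N$, $\rho/N$ for a large integer $N$.
This preserves (b)--(c), and yields (a) and $\rho<\eta/4$.
\end{proof}

\subsection{Channels and curtains}\label{subsec:channel}
Given $0<\sig<s$, $\eta\in(0,1/8)$ and $\lam_1<\lam_2$, we define a periodic potential as follows.
Take $\rho,Y,W$ from Lemma \ref{lem:wall}, and set
\[
Z(x)=Y\big(x_1,\tfrac14-|x_2|\big),\qquad w(x)=W\big(x_1,\tfrac14-|x_2|\big)\qquad\text{ for }|x_2|\leq\tfrac12.
\]
Extend both functions $1$-periodically in $x_2$. Then
\begin{equation}\label{eq:outside}
\begin{cases}
Z\geq\frac18,\quad w=sx_1\qquad&\text{ for } |x_2|\leq\frac18,\\
Z\leq-\frac18,\quad w=sx_1&\text{ for } \frac38\leq|x_2|\leq\frac12.
\end{cases}
\end{equation}
In particular, $(Z,w)$ inherits properties (b)--(c) of $(Y,W)$.
Choose a smooth $\beta:\R\to[\lam_1,\lam_2]$ with $\beta=\lam_1$ on $[-\rho,\rho]$ and $\beta=\lam_2$ outside $(-2\rho,2\rho)$.
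Put
\begin{equation}\label{eq:V0}
V_0=\beta(Z)\in C^\infty(\T^2).
\end{equation}
Each horizontal line $\{x_2=j\}$, $j\in\Z$, is the axis of a channel bounded by two walls.

For the rest of this section, we assume that $0<\sig<\tau<s<b$ and
\begin{equation}\label{eq:levels}
\varphi(\sig)<\lam_1<\min_{[\tau,b]}\varphi,\qquad
\varphi(s)<\lam_2<\varphi(\tau),\qquad
\max_{[\sig,s]}\varphi<\lam_3<\varphi(b).
\end{equation}
These inequalities imply $\lam_1<\lam_2<\lam_3$. Set
\[
\delta=\min\Big\{\min_{[\tau,b]}\varphi-\lam_1,\ \varphi(\tau)-\lam_2,\ \varphi(b)-\lam_3\Big\}>0.
\]
Define $V_0$ with $\eta<\min\{1/8,\sig/21\}$ so small that
\begin{equation}\label{eq:eta}
\begin{gathered}
\varphi<\lam_1\ \text{ on }[\sig-\eta,\sig+\eta],\qquad \varphi<\lam_2\ \text{ on }[s-\eta,s+\eta],\\
\varphi<\lam_3\ \text{ on }[\sig-21\eta,s+21\eta].
\end{gathered}
\end{equation}
The following proposition does not use the coercivity of $\varphi$.

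\begin{prop}\label{prop:main}
Assume \eqref{eq:levels}.
Let $V\in C(\R^2)$ satisfy $V_0\leq V\leq\lam_3$, and let $I\subset\R$ be an open interval.
\begin{itemize}
\item[(i)] Both $\sig x_1$ and $w$ are subsolutions of $\varphi(|Dv|)-V=0$ in $\R^2$.
\item[(ii)] {\rm (Open channel.)} Suppose that $V=V_0$ on $I\times[j-\frac38,j+\frac38]$ for some $j\in\Z$.
Then there is $\Psi\geq\tau x_1$, with equality on $\{x_2=j\}$, which is a supersolution of $\varphi(|D\Psi|)-V=\delta$ in $I\times\R$.
\item[(iii)] {\rm (Curtain.)} Suppose that $V=\lam_3$ on $[i-\frac14,i+\frac14]\times I$ for some $i\in\Z$.
Then there is $U\leq\tau x_1$, with $U\geq\tau x_1-C$ on $\{x_1=i\}$, which is a subsolution of $\varphi(|DU|)-V=0$ in $\R\times I$.
\end{itemize}
The functions $\Psi$ and $U$ are Lipschitz on $\R^2$ with constant $C$, and $C$ is independent of $V,I,i,j$.
\end{prop}

\begin{proof}
Since $V\geq\lam_1$, the function $\sig x_1$ is a subsolution everywhere, and by \eqref{eq:eta} so is $w$ in $\{|Z|<3\rho\}$.
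In $\{|Z|>3\rho\}$, we have $V\geq\lam_2>\varphi(|Dw|)$.
On $\{|Z|=3\rho\}$, the superdifferential of $w$ is empty. This proves (i).

\smallskip
For (ii), we may take $j=0$.
By \eqref{eq:outside}, there is a continuous $R:\R^2\to[\tau,b]$ such that
\[
R=\tau\ \text{ on }\{|x_2|\leq\tfrac38,\ Z\geq\rho\},\qquad
R=b\ \text{ on }\{Z\leq-\rho\}\cup\{|x_2|\geq\tfrac38\}.
\]
Consider a point of $I\times\R$.
If it lies in the first set, then $V\leq\lam_2$. If it lies in the second, then $V\leq\lam_3$. If it lies in neither, then $V=\lam_1$.
In all three cases, $\varphi(R)-V\geq\delta$.
Lemma \ref{lem:dist}(ii), with $\psi=\tau x_1$ and $\Gamma(t)=te_1$, now provides $\Psi$.

\smallskip
For (iii), we may take $i=0$.
Choose smooth functions $f,k$ on $\R$ with
\begin{align*}
&\sig\leq f'\leq s, && f(r)=sr\ \text{ for }r\leq0, && f'(r)=\sig\ \text{ for }r\geq\tfrac14,\\
&|k'|\leq20\eta, && k(r)=\eta\ \text{ for }r\leq-\tfrac14, && k(r)=-\eta\ \text{ for }r\geq-\tfrac18.
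\end{align*}
Set
\[
U_0(x)=\begin{cases}
\max\{w(x)+k(x_1),\,f(x_1)\}\qquad&\text{ for }x_1\leq0,\\
f(x_1)&\text{ for }x_1\geq-\frac18.
\end{cases}
\]
Since $\|w-sx_1\|_{L^\infty}<\eta$, the two definitions agree on the overlap, and $U_0=w+\eta$ for $x_1\leq-\frac14$.
By (i), $U_0$ is a subsolution in $\{|x_1|>\frac14\}$.

The superdifferential of a maximum is contained in that of each function attaining the maximum.
Hence every $p\in D^+U_0(x)$ satisfies $\sig-21\eta\leq|p|\leq s+21\eta$.
By \eqref{eq:eta}, the subsolution inequality therefore holds wherever $V=\lam_3$, and in particular on $[-\frac14,\frac14]\times I$.

Finally, $U_0-\min\{sx_1,\sig x_1\}$ is bounded, and $\min\{sx_1,\sig x_1\}\leq\tau x_1$.
We obtain $U$ by subtracting a constant from $U_0$.
\end{proof}

\section{Large time behavior in random media}\label{sec:random}

\subsection{Failure of homogenization}

\begin{proof}[Proof of Theorem \ref{thm:random}]
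In Steps 1--4, we assume $\varphi(a)<\varphi(b)$.

\medskip
\noindent{\bf Step 1. Parameters.}
By (A2), there are $a<\tau<s<b$ with $\varphi(\tau)>\varphi(s)$.
Also $\varphi(a)<\min_{[\tau,b]}\varphi$, so we can pick $\sig\in(a,\tau)$ with $\varphi(\sig)<\min_{[\tau,b]}\varphi$.
Since $\max_{[\sig,s]}\varphi<\varphi(b)$, there are $\lam_1,\lam_2,\lam_3$ satisfying \eqref{eq:levels}.
Let $V_0$ and $\delta$ be as in Section \ref{subsec:channel}.

\medskip
\noindent{\bf Step 2. The medium.}
We color $\Z^2$ by a variant of the random segments of \cite{Z}.
Let $N_k=2^{4^k}$, so that $N_{k+1}=N_k^4$.
Let $(X_z)_{z\in\Z^2}$ be independent random variables with values in $\{0,1,2,\dots\}$ and
\[
\mathbb P(X_z=k)=N_k^{-15}\qquad\text{ for }k\geq1.
\]
A site $z$ with $X_z=k\geq1$ is the center of a segment of generation $k$, namely
\[
\{z+le\,:\,l\in\Z,\ |l|\leq N_k^{10}\},\qquad
e=\begin{cases}e_1&\text{ if $k$ is even},\\ e_2&\text{ if $k$ is odd}.\end{cases}
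\]
The expected number of segments through a given site is $\sum_k(2N_k^{10}+1)N_k^{-15}<\infty$.
Put $\omega_z=1$ if $z$ lies on a segment and the highest generation through $z$ is odd.
Put $\omega_z=0$ otherwise.

Choose smooth functions $\zeta,\xi:\R\to[0,1]$, supported in $(-\frac12,\frac12)$ and $(-\frac58,\frac58)$ respectively, with $\zeta=1$ on $[-\frac14,\frac14]$ and $\sum_{j\in\Z}\xi(\cdot-j)=1$.
Define
\[
V(x)=V_0(x)+(\lam_3-V_0(x))\sum_{z\in\Z^2}\omega_z\,\zeta(x_1-z_1)\,\xi(x_2-z_2).
\]
Then $V_0\leq V\leq\lam_3$, and each derivative of $V$ has a deterministic bound.

The field $V$ is a $\Z^2$-equivariant function of an i.i.d.\ field, so it is $\Z^2$-stationary and ergodic.
Translating it by an independent vector, uniformly distributed in $[0,1)^2$, makes it $\R^2$-stationary and ergodic.
As $u$ is Lipschitz, this translation changes $u(0,t)$ by a bounded amount. We may therefore ignore it.

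\medskip
\noindent{\bf Step 3. Segments near the origin.}
Let $A_k$ be the event that $X_z=k$ for some $z\in[-N_k^8,N_k^8]^2$, and that no segment of higher generation meets $[-2N_k^{10},2N_k^{10}]^2$.
Then
\[
\mathbb P(A_k^c)\leq(1-N_k^{-15})^{N_k^{16}}+C\sum_{l>k}N_k^{10}N_l^{10}N_l^{-15}\leq e^{-N_k}+CN_k^{-10}.
\]
By the Borel--Cantelli lemma, almost surely $A_k$ holds for all large $k$.

Write $I_k=(-N_k^{10}/2,N_k^{10}/2)$.
If $k$ is even and $A_k$ holds, there is an integer $|j|\leq N_k^8$ such that $V=V_0$ on $I_k\times[j-\frac38,j+\frac38]$.
If $k$ is odd and $A_k$ holds, there is an integer $|i|\leq N_k^8$ such that $V=\lam_3$ on $[i-\frac14,i+\frac14]\times I_k$.

\medskip
\noindent{\bf Step 4. Comparison.}
Take $P=\tau e_1$ and $t_k=N_k^9$.
The functions $u,\Psi,U$ have deterministic Lipschitz bounds, so \eqref{eq:cone} applies with a fixed $K$.
For large $k$, we have $B(0,Kt_k+1)\subset I_k\times I_k$.

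For large even $k$, compare $u$ with the supersolution $\Psi(x)-\delta t$ from Proposition \ref{prop:main}(ii).
Since $\Psi(0,j)=0$,
\[
u(0,t_k)\leq\Psi(0,0)-\delta t_k\leq CN_k^8-\delta t_k.
\]
For large odd $k$, compare $u$ with the stationary subsolution $U$ from Proposition \ref{prop:main}(iii).
Since $U(i,0)\geq\tau i-C$,
\[
u(0,t_k)\geq U(0,0)\geq-CN_k^8.
\]
Therefore, almost surely,
\[
\liminf_{t\to\infty}\frac{u(0,t)}{t}\leq-\delta<0\leq\limsup_{t\to\infty}\frac{u(0,t)}{t}.
\]

\medskip
\noindent{\bf Step 5. The case $\varphi(a)>\varphi(b)$.}
Apply Steps 1--3 to $\tilde\varphi=-\varphi$, obtaining a slope $\tau$ and a potential $\tilde V$.
Let $u$ solve \eqref{eq:HJ} with $V=-\tilde V$ and $P=-\tau e_1$.
By (A1), $u$ is Lipschitz, and $\tilde u=-u$ is a viscosity solution of
\[
\tilde u_t+\tilde\varphi(|D\tilde u|)-\tilde V=0,\qquad\tilde u(x,0)=\tau x_1.
\]
Step 4 used coercivity only through the Lipschitz bound on the solution.
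It thus applies to $\tilde u$, and the conclusion follows.
\end{proof}

\subsection{The classification}
We use the following theorem of \cite[Appendix]{QTY}.
Suppose that $\varphi$ is as in (A3), is increasing near $0$, and satisfies
\[
\varphi(r_0)>\varphi(r_2)>\varphi(r_4)>\cdots,\qquad\varphi(r_1)<\varphi(r_3)<\varphi(r_5)<\cdots.
\]
Then $\varphi$ homogenizes in $\R^n$ for every $n$.
The monotone case $m=0$ is contained in \cite{AS}.

\begin{proof}[Proof of Theorem \ref{thm:class}]
Assume \eqref{eq:order}.
If $\varphi$ is increasing near $0$, then \eqref{eq:order} is exactly the ordering displayed above.
If $\varphi$ is decreasing near $0$, we insert a short initial increasing piece.
This gives profiles with that ordering which converge uniformly to $\varphi$.
A uniform change of size $\gamma$ in the profile changes $u^\ep$ by at most $\gamma t$, and it changes $\ol H$ by at most $\gamma$.
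Hence homogenization passes to the limit.

Now assume that \eqref{eq:order} fails.
Let $i$ be the largest index with $d_{i-1}>d_i$.
Then $1\leq i\leq m-1$, and $d_i<d_{i+1}$ by (A3).
Take $a=r_{i-1}$ and $b=r_{i+2}$; if $i+1=m$, take any sufficiently large $b$ instead.
The inequalities $d_{i-1}>d_i$ and $d_i<d_{i+1}$ say that $\varphi(r_i)$ and $\varphi(r_{i+1})$ lie strictly between $\varphi(a)$ and $\varphi(b)$.
Thus (A2) holds, and Theorem \ref{thm:random} applies.
\end{proof}

\section{Effective Hamiltonians in the periodic setting}\label{sec:periodic}

\subsection{Quasi-convexification}

\begin{proof}[Proof of Theorem \ref{thm:qc}]
We start with (ii).
There are $r_*<\tau<s$ with $\varphi(\tau)>\varphi(s)$, and $\min_{[\tau,\infty)}\varphi>\varphi(r_*)$.
Choose $\sig\in(r_*,\tau)$ and $\lam_1,\lam_2$ with
\[
\varphi(\sig)<\lam_1<\min_{[\tau,\infty)}\varphi,\qquad\varphi(s)<\lam_2<\varphi(\tau).
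\]
Then choose $\lam_3>\max\{\lam_1+L,\max_{[\sig,s]}\varphi\}$, and finally $b>s$ with $\varphi(b)>\lam_3$.
Condition \eqref{eq:levels} holds.

Let $\zeta\in C^\infty(\T,[0,1])$ vanish on $[-\frac38,\frac38]$ and satisfy $\zeta(\frac12)=1$. Put
\[
V=V_0+(\lam_3-V_0)\,\zeta(x_2).
\]
Then $\osc V=\lam_3-\lam_1>L$.
Proposition \ref{prop:main}(i)--(ii) with $I=\R$, together with \eqref{eq:sub}--\eqref{eq:super}, gives
\[
\ol H(\sig e_1)\leq0,\qquad\ol H(\tau e_1)\geq\delta>0,\qquad\ol H(se_1)\leq0.
\]
Since $\sig<\tau<s$, the function $\ol H$ is not quasiconvex.

\medskip
For (i), let $\hat\varphi(r)=\varphi(\max\{r,r_*\})$, and let $\hat H$ be the effective Hamiltonian of $\hat\varphi(|p|)-V$.
As $\hat\varphi$ is nondecreasing, $\hat H$ is quasiconvex; see \cite[Chapter 4]{Tranbook}.
As $\hat\varphi\leq\varphi$, we have $\hat H\leq\ol H$. We prove the reverse inequality.

Let $\mu=\hat H(P)$, and let $v$ solve $\hat\varphi(|Dv|)-V=\mu$ with $v-P\cdot x$ periodic.
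Then $\mu+V\geq\min\varphi$ everywhere.
For $\lam\geq\min\varphi$, put $\bar r(\lam)=\max\{r:\varphi(r)\leq\lam\}$.
For $\ep>0$, the function
\[
R(x)=\frac1\ep\int_0^\ep\bar r(\mu+V(x)+\gamma)\,d\gamma
\]
is continuous, positive and periodic. It satisfies
\[
R\geq r_*,\qquad|Dv|\leq R\ \text{ a.e.},\qquad\varphi(R)\leq\mu+V+\ep.
\]

Let $y$ be a maximum point of $V$.
The assumption on $\osc V$ gives $\mu+V(y)\geq\max_{[0,r_*]}\varphi$.
Hence $\varphi\leq\mu+V(y)+\ep$ on all of $[0,R(y)]$.
By Lemma \ref{lem:dist}(i), $-d_R(y,\cdot)$ is then a subsolution of $\varphi(|DU|)-V=\mu+\ep$ in $\R^n$, including at $y$.
The same is true of
\[
U(x)=\sup_{k\in\Z^n}\{v(y+k)-d_R(y+k,x)\},
\]
which is finite because $U\leq v$.
By \eqref{eq:sub}, $\ol H(P)\leq\mu+\ep$. Letting $\ep\to0$, we conclude that $\ol H=\hat H$.
\end{proof}

\subsection{Arbitrarily many humps}
A channel of length $\ell$ per period forbids the average slopes near $\ell r_1$.
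We place many such channels side by side.

\begin{proof}[Proof of Theorem \ref{thm:pattern}]
Write $\tau=r_1$.
The profile increases on $[0,\tau]$, decreases on $[\tau,r_2]$, and increases afterwards.
Thus $\varphi<\varphi(\tau)$ on $[0,s)\setminus\{\tau\}$.

\medskip
\noindent{\bf Step 1. Parameters.}
The set
\[
S=\{\tau r/r'\,:\,r\in E,\ r'\in F\}
\]
is a compact subset of $(0,s)\setminus\{\tau\}$.
Choose $\lam_1,\lam_2$ with
\[
\varphi(0)<\lam_1<\varphi(r_2),\qquad\max\Big\{\varphi(r_2),\max_S\varphi\Big\}<\lam_2<\varphi(\tau).
\]
Choose $\ep\in(0,\tau/2)$ such that $\varphi>\lam_2$ on $[\tau-2\ep,\tau+2\ep]$.
Then $\min_{[\tau-2\ep,\infty)}\varphi>\lam_1$.
Next, choose $\sig\in(0,s)$ and $\eta\in(0,1/8)$ such that
\begin{equation}\label{eq:S}
\varphi<\lam_1\ \text{ on }[0,\sig+2\eta],\qquad\varphi(r)<\lam_2\ \text{ if }\dist(r,S)\leq2\eta.
\end{equation}
Let $\rho,Z,w,V_0$ be given by the construction leading to \eqref{eq:V0}, with these $\sig,s,\eta,\lam_1,\lam_2$.
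That construction does not require \eqref{eq:levels}.

By compactness, there are $\ell_1,\dots,\ell_M\in\{r'/\tau:r'\in F\}\subset(1,\infty)$ such that every $r\in F$ satisfies $|r/\ell_i-\tau|\leq\ep$ for some $i$.

\medskip
\noindent{\bf Step 2. The potential.}
Take disjoint smooth $1$-periodic graphs in $\R\times(0,1)$, the $i$-th having length $\ell_i$ per period.
Parametrize them by arclength, so that $\Gamma_i(t+\ell_i)=\Gamma_i(t)+e_1$.
For an integer $N$, set $h_i=\ell_i/N$ and
\[
\Theta_i(t,y)=\Gamma_i(h_it)+h_i\,y\,\Gamma_i'(h_it)^\perp,\qquad|y|\leq\tfrac12.
\]
Then $\Theta_i(t+N,y)=\Theta_i(t,y)+e_1$.
For large $N$, these maps are embeddings with disjoint images in $\R\times(0,1)$.
The matrices $h_i^{-1}D\Theta_i$ are rotations at $y=0$, and their distance to $SO(2)$ tends to $0$ uniformly as $N\to\infty$.
We fix $N$ large enough for the two gradient estimates in Steps 3 and 4.

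Using a cutoff in $y$, choose a smooth $\psi$ such that $\psi-x_1$ is $\Z^2$-periodic and
\[
\psi(\Theta_i(t,y))=t/N\qquad\text{ for }|y|\leq\tfrac9{20},\ 1\leq i\leq M.
\]
Let $\lam_3$ exceed $\lam_2$, $\lam_1+L$, and the maximum of $\varphi$ on $[0,s\|D\psi\|_{L^\infty}]$.
Take a smooth $\zeta:\R\to[0,1]$ with $\zeta(y)=0$ for $|y|\leq\frac38$ and $\zeta(y)=1$ for $|y|\geq\frac25$.
Define
\[
V\circ\Theta_i=V_0+(\lam_3-V_0)\,\zeta(y),
\]
and put $V=\lam_3$ in the rest of $\R\times[0,1]$.
This extends to $V\in C^\infty(\T^2)$ with $\osc V\geq L$.

\medskip
\noindent{\bf Step 3. The points of $E$.}
Let $r\in E$.
Define $v\circ\Theta_i=\frac{r}{sN}\,w$ for $|y|\leq\frac25$, put $v=r\psi$ in the rest of $\R\times[0,1]$, and extend $v$ periodically in $x_2$.
The definitions match smoothly by \eqref{eq:outside}, and $v-rx_1$ is periodic.

Consider the tube $\Theta_i(\{|y|\leq\frac25\})$, where $V\circ\Theta_i\geq V_0$.
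Since $r/\ell_i<s$ and $N$ is large, Lemma \ref{lem:wall}(c) gives
\[
|Dv|\leq\sig+2\eta\ \text{ where }|Z|<3\rho,\qquad\big||Dv|-r/\ell_i\big|\leq2\eta\ \text{ where }|Z|>3\rho.
\]
Also $D^+v=\emptyset$ where $|Z|=3\rho$.
As $r/\ell_i\in S$, \eqref{eq:S} shows that $\varphi(|Dv|)\leq V$ in the viscosity sense in the tubes.
Outside the tubes, this follows from the choice of $\lam_3$.
By \eqref{eq:sub}, $\ol H(re_1)\leq0$.

\medskip
\noindent{\bf Step 4. The points of $F$.}
Let $r\in F$, and pick $i$ with $|r/\ell_i-\tau|\leq\ep$.
Since $N$ is large, $r|D\psi|\in[\tau-2\ep,\tau+2\ep]$ on $\Theta_i(\{|y|\leq\frac38\})$.
Take $b\geq r\|D\psi\|_{L^\infty}$ with $\varphi(b)>\lam_3$.
Choose a continuous function $R$ on $\R^2$ with $r|D\psi|\leq R\leq b$ and
\[
R=r|D\psi|\ \text{ on }\Theta_i(\{Z\geq\rho\}),\qquad R=b\ \text{ outside }\Theta_i(\{Z>-\rho\}).
\]
In the first region $V\leq\lam_2$, and in the second $V\leq\lam_3$.
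Between them, $V=\lam_1$ and $R\geq\tau-2\ep$.
Hence $\inf(\varphi(R)-V)>0$.

Along $\Gamma_i$, we have $(r\psi\circ\Gamma_i)'=r/\ell_i=R\circ\Gamma_i$.
Lemma \ref{lem:dist}(ii), applied to $r\psi$ and $\Gamma_i$, and \eqref{eq:super} give $\ol H(re_1)>0$.
\end{proof}

\subsection{Examples and discussions}

\begin{ex}
For $\varphi(r)=r^4-r^2$, the model example in \cite{Tran}, the amplitudes are $\frac14$ and $\infty$.
This profile homogenizes in every dimension, and $\ol H$ is quasiconvex when $\osc V\geq\frac14$.
\end{ex}

\begin{ex}
Consider the polynomial Hamiltonian
\[
2|p|^6-9|p|^4+12|p|^2-V(x).
\]
Here $\varphi(0)=0$, $\varphi(1)=5$ and $\varphi(\sqrt2)=4$, so the amplitudes are $5,1,\infty$.
For $n\geq2$, this profile does not homogenize.
Theorem \ref{thm:pattern} applies to any disjoint nonempty compact sets $E,F\subset(1,\sqrt{5/2})$.
\end{ex}

\begin{ex}
Let $\varphi_\gamma(r)=(r^2-1)^3-\gamma(r^2-1)$.
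For $\gamma=0$, the profile is increasing, and it homogenizes by \cite{AS}.
For every small $\gamma>0$, it satisfies (A2).
Thus an arbitrarily small radial polynomial perturbation of a quasiconvex Hamiltonian can destroy homogenization.
\end{ex}

\section{Open problems}\label{sec:open}

Theorem \ref{thm:class} leaves out profiles with equal consecutive amplitudes or infinitely many turning points.

\begin{quest}
Assume {\rm (A1)}. If {\rm (A2)} fails, does $\varphi$ homogenize in every dimension?
\end{quest}

Theorem \ref{thm:pattern} controls a sublevel set of $\ol H$ along one line.

\begin{quest}
In the setting of Theorem \ref{thm:pattern}, let $E,F$ be disjoint compact subsets of $\{P\in\R^n: r_1<|P|<s\}$.
Is there a periodic potential with $\ol H\leq0$ on $E$ and $\ol H>0$ on $F$?
\end{quest}

Our potentials change shape as their oscillation grows, so a weaker form of quasi-convexification may survive.

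\begin{quest}
Fix a Morse function $V$ on $\T^n$.
Is the effective Hamiltonian of $\varphi(|p|)-kV(x)$ quasiconvex for all large $k$?
\end{quest}

The new humps of $\ol H$ were found here by comparison arguments alone.

\begin{quest}
Describe the Mather measures of \cite{CGT,Tran} for the potentials of Theorem \ref{thm:pattern}.
For which $P$ are they invariant under the Hamiltonian flow?
\end{quest}

\end{document}
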